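\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\blambda}{{\boldsymbol{\lambda}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\e}{\mathrm{e}}
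\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Er}{\overline{\mathbb{E}}_{r\in\mathbb{N}}\,}
\newcommand{\Ep}{\overline{\mathbb{E}}^{\log}_{p\in\mathbb{P}}\,}

\begin{document}

\title[The logarithmic Sarnak conjecture without nilsystems]{The logarithmic Sarnak conjecture for ergodic weights: a proof without nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis and Host proved the logarithmically averaged Sarnak conjecture for zero entropy systems with at most countably many ergodic measures. We give a short proof of their theorem, including its variants for generic points and for multiple correlations. The proof needs neither the Host--Kra structure theorem nor the Gowers uniformity of the primes, and no nilmanifold appears in it. Apart from textbook facts, it quotes only the short interval estimate of Matom\"aki, Radziwi{\l}{\l} and Tao. The key step is a bound for the spectral atoms of products of shifts of the M\"obius function that is uniform in the shifts. With this bound, a degree lowering argument takes the place of the structure theory.
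\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Main results on the Sarnak conjecture}
The Liouville function $\blambda$ is the completely multiplicative function equal to $-1$ at every prime. The M\"obius function $\bmu$ agrees with it on the squarefree integers and vanishes elsewhere. Both are expected to be uncorrelated with all sequences of low complexity, and Sarnak \cite{Sa} gave this expectation a dynamical form:

\begin{conjecture*}[Sarnak]
If a homeomorphism $R$ of a compact metric space $Y$ has zero topological entropy, then $\frac1N\sum_{n\le N}g(R^ny)\,\bmu(n)\to0$ for all $g\in C(Y)$ and $y\in Y$.
\end{conjecture*}

Our purpose is to give a simple proof of the following theorem \cite[Theorem~1.1]{FH}. Throughout, $\bu$ stands for either $\bmu$ or $\blambda$, and $R$ is a homeomorphism of a compact metric space $Y$.

\begin{theorem}[Frantzikinakis--Host]\label{T:main}
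Suppose that $(Y,R)$ has zero topological entropy and that its set of ergodic invariant measures is at most countable. Then, for all $y\in Y$ and $g\in C(Y)$,
\begin{equation}\label{E:main}
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{g(R^ny)\,\bu(n)}{n}=0.
\end{equation}
\end{theorem}

We prove it in a form whose hypothesis concerns a single orbit and which also covers multiple correlations. Let $V(y)$ be the set of weak-star limit points of the measures $\frac1{\log N}\sum_{n\le N}\frac1n\delta_{R^ny}$.

\begin{theorem}\label{T:point}
Let $y\in Y$ and $g\in C(Y)$. Suppose that every $\nu\in V(y)$ has zero entropy and at most countably many ergodic components.
\begin{enumerate}
\item Identity \eqref{E:main} holds.
\item Suppose also that, for every $\nu\in V(y)$, the function $g$ is orthogonal in $L^2(\nu)$ to all eigenfunctions whose eigenvalue is a root of unity. Then, for all $\ell\in\N$ and $h_1,\dots,h_\ell\in\Z$,
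$$
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{g(R^ny)\prod_{j=1}^\ell\bu(n+h_j)}{n}=0.
$$
\end{enumerate}
\end{theorem}

\begin{remarks}
$\bullet$ Part (i) implies Theorem~\ref{T:main}, by the variational principle and the ergodic decomposition.

$\bullet$ If $y$ is generic for $\nu$, then $V(y)=\{\nu\}$. So part (i) contains \cite[Theorem~1.3]{FH}. Part (ii) contains \cite[Theorem~1.4]{FH}, because the eigenfunctions in question are invariant when all components of $\nu$ are totally ergodic.
\end{remarks}

\subsection{Proof strategy and a key spectral estimate}
A \emph{Furstenberg system} of $\bu$ is the shift $T$ on $\{-1,0,1\}^\Z$ together with a limit point of the measures $\frac1{\log N}\sum_{n\le N}\frac1n\delta_{T^n\bu}$. Let $F_j$ be the $j$-th coordinate function, and let $\Pi_\theta$ be the orthogonal projection onto the eigenfunctions with eigenvalue $\e^{2\pi i\theta}$.

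\begin{theorem}[Spectral estimate]\label{T:atoms}
For every $k\in\N$ and $\eps>0$ there is $q\in\N$ such that, in every Furstenberg system of $\bu$,
$$
\|\Pi_\theta(F_{a_1}\cdots F_{a_k})\|_2\le\eps
$$
for all $a_1,\dots,a_k\in\Z$ and all $\theta\in\R/\Z$ with $q\theta\ne0$.
\end{theorem}

In particular there are no irrational eigenvalues, as was shown in \cite{FH}. What matters for us is that $q$ does not depend on the shifts $a_i$. The proof of this estimate has three steps. By Tao's identities, the correlations of $\bu$ are nearly unchanged, up to sign, when all shifts are multiplied by a typical prime. Selberg's sieve bounds the prime average of a \emph{non-negative} correlation sequence in terms of its average over all integers. Over the integers, the Cauchy--Schwarz inequality is enough.

To deduce Theorem~\ref{T:point}, we join a Furstenberg system with $(Y,\nu,R)$. The component of $g$ along rational eigenfunctions is handled by the following result, which is \cite[Theorems~1.3 and~1.7, with (1.12)]{MRT} and rests on \cite{MR}. We need it only for rational $\alpha$, and only in part (i).

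\begin{theorem}[Matom\"aki--Radziwi{\l}{\l}--Tao]\label{T:MRT}
For every $\alpha\in\R$,
$$
\lim_{H\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\Bigl|\frac1H\sum_{h=1}^H\bu(n+h)\,\e^{2\pi ih\alpha}\Bigr|=0.
$$
\end{theorem}

Let $f$ be the conditional expectation of the rest of $g$ on the Furstenberg system. The ergodicity of the components of $\nu$, combined with Theorem~\ref{T:atoms}, lets us show inductively that all uniformity seminorms of $f$ vanish. Hence $f$ is almost orthogonal to any fixed function of $F_p,F_{2p},\dots,F_{mp}$, for typical primes $p$. On the other hand, since $\nu$ has zero entropy, $f$ sees only the prediction $\E(F_0\mid F_1,F_2,\dots)$ of $F_0$. Tao's identities and Pythagoras' theorem show that this prediction is close to a function of $F_p,F_{2p},\dots,F_{mp}$. So $f$ is orthogonal to $F_0$.

\subsection{Comparison with existing proofs}
In \cite{FH}, a Furstenberg system is exhibited as a factor of a system whose ergodic components are products of infinite-step nilsystems and Bernoulli systems. That proof depends on the Host--Kra structure theorem \cite{HK}, on the Gowers uniformity of the von Mangoldt function and hence on the inverse theorem of \cite{GTZ}, and on equidistribution and limit formulas on nilmanifolds. It also uses Tao's theorem on two-point correlations \cite{Tao}, which itself builds on \cite{MRT}. We use none of these results except Theorem~\ref{T:MRT}. The later extensions known to us, such as \cite{FH2,Mc1,ADKL}, take the results of \cite{FH} as an input. Chowla's conjecture would imply Theorem~\ref{T:main}; a preprint on its cases of all orders is cited in \cite{Ti}, but we have not examined it and do not use it.

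Several of our ingredients come from earlier work.

\subsubsection*{Entropy decrement} Proposition~\ref{P:Tao} goes back to Tao \cite{Tao} and Tao and Ter\"av\"ainen \cite{TT}. Its short proof, which treats one prime at a time and uses Pinsker's inequality, is not new either: see McNamara \cite{Mc2} and, for essentially the form given in Appendix~\ref{A:Tao}, Tian \cite[Lemma~3.1]{Ti}. The plan of applying these identities to a joining is that of \cite{FH}.

\subsubsection*{Sieve majorants} The weight in Section~\ref{S:sieve} is Selberg's, expanded in Ramanujan sums as in the enveloping sieve of \cite{RR,GT06}. Controlling progressions through the uniformity of a majorant is an idea of Green and Tao \cite{GT08}.

\subsubsection*{Exclusion of eigenvalues} Jenvey \cite{J} ruled out irrational eigenvalues for strongly stationary systems by using that iterated differences of $1/t$ do not vanish; see also \cite[Section~5.3]{FH}. Section~\ref{S:spectrum} gives a finitary form of this argument, which is uniform in the shifts and needs no strong stationarity.

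\subsubsection*{Degree lowering} This technique is due to Peluse \cite{P} and Peluse and Prendiville \cite{PP}, with ergodic versions in \cite{Fr,FK}. In Section~\ref{S:disjoint} we apply it to a conditional expectation in a joining. We have not seen this application, or the prediction argument of Lemma~\ref{L:predict}, elsewhere.

\subsection{Further comments}
We bypass the description of the ergodic components in \cite[Theorem~1.6]{FH} and do not reprove it. Some input on short intervals is to be expected in any proof, since Theorem~\ref{T:main} covers all $\pm1$ sequences that are constant on consecutive blocks whose lengths tend to infinity.

\subsection{Notation and conventions}
We put $[N]=\{1,\dots,N\}$, $\T=\R/\Z$, $\e(t)=\e^{2\pi it}$, and $\bu(n)=0$ for $n\le0$. The letter $p$ denotes a prime. The average over a finite set $I$ is $\E_{n\in I}$. A function is \emph{$1$-bounded} if its modulus is at most $1$. Complex conjugation is written $\CC$, and $|\omega|=\omega_1+\dots+\omega_k$ for $\omega\in\{0,1\}^k$.

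\section{Background in ergodic theory}

\subsubsection*{Systems and factors}
A \emph{system} $(X,\mu,T)$ is a probability space with an invertible measure preserving map, not assumed ergodic. We write $Tf=f\circ T$. A \emph{factor} is a sub-$\sigma$-algebra $\CY$ with $T^{-1}\CY=\CY$. A \emph{component} of $\CY$ is an invariant set $W\in\CY$ of positive measure whose invariant $\CY$-measurable subsets all have measure $0$ or $\mu(W)$. For real $f$ we put
$$
\Delta_hf=f\cdot T^hf\quad(h\in\Z),\qquad \Delta_hf=\Delta_{h_1}\cdots\Delta_{h_s}f\quad(h\in\Z^s),
$$
with $\Delta_hf=f$ when $s=0$.

\subsubsection*{Spectrum}
Let $\CI_q$ be the $\sigma$-algebra of $T^q$-invariant sets. By the mean ergodic theorem,
$$
\Pi_\theta f=\lim_{N\to\infty}\E_{n\in[N]}\e(-n\theta)T^nf,\qquad \E(f\mid\CI_q)=\lim_{N\to\infty}\E_{n\in[N]}T^{qn}f
$$
in $L^2$. These operators therefore commute with conditioning on a factor and with multiplication by a bounded invariant function. We call $f$ \emph{aperiodic} if $\E(f\mid\CI_q)=0$ for all $q\in\N$, or equivalently if $\Pi_\theta f=0$ for all rational $\theta$.

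Write $\E_{h\sim N}a(h)=\E_{n,n'\in[N]}a(n-n')$. In this average $h$ has weight $(N-|h|)_+/N^2$. Wiener's lemma states that, for real $\phi,\psi\in L^2(\mu)$,
\begin{equation}\label{E:Wiener}
\lim_{N\to\infty}\E_{h\sim N}\int\Delta_h\phi\,d\mu\int\Delta_h\psi\,d\mu=\sum_{\theta\in\T}\|\Pi_\theta\phi\|_2^2\,\|\Pi_\theta\psi\|_2^2.
\end{equation}

\subsubsection*{Entropy}
Shannon entropy and mutual information are denoted by $H$ and $I$. We use Pinsker's inequality in the following form. If $Z,Z'$ take finitely many values and $\Psi$ is $1$-bounded, then the mean of $\Psi(Z,Z')$ changes by at most $\sqrt{2I(Z;Z')}$ when $Z'$ is replaced by a copy independent of $Z$.

A factor $\CY$ has zero entropy if $H(TZ,\dots,T^nZ)=o(n)$ for every finite-valued $\CY$-measurable $Z$. This hypothesis enters only through the next classical fact.

\begin{lemma}\label{L:zero}
Let $F_0$ take finitely many values, let $F_j=T^jF_0$, and let $\CF_{>n}$ be the $\sigma$-algebra generated by the $F_j$ with $j>n$. If $\CY$ is a factor of zero entropy, then $F_0$ and $\CY$ are conditionally independent given $\CF_{>0}$.
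\end{lemma}

\begin{proof}
For $Z$ finite-valued and $\CY$-measurable, the chain rule gives
\begin{align*}
nH(F_0\mid\CF_{>0})&=H(F_1,\dots,F_n\mid\CF_{>n})\\
&\le H(TZ,\dots,T^nZ)+\sum_{j=1}^nH(F_j\mid\CF_{>j},T^jZ)=o(n)+nH(F_0\mid\CF_{>0},Z).
\end{align*}
Hence $I(F_0;Z\mid\CF_{>0})=0$ for every such $Z$.
\end{proof}

\subsubsection*{The box inequality}
Let $a,b_1,\dots,b_k$ be functions on a product $I=I_1\times\dots\times I_k$ of finite sets, where $b_i$ is $1$-bounded and does not depend on the $i$-th variable. Then
\begin{equation}\label{E:box}
\Bigl|\E_{n\in I}\,a(n)\prod_{i=1}^kb_i(n)\Bigr|^{2^k}\le\E_{n^0,n^1\in I}\prod_{\omega\in\{0,1\}^k}\CC^{|\omega|}a(n_1^{\omega_1},\dots,n_k^{\omega_k}).
\end{equation}
This follows from $k$ applications of the Cauchy--Schwarz inequality, the $i$-th of which doubles the $i$-th variable and removes the copies of $b_i$.

To apply it to progressions, fix $k$ and let $N\in\N$. Choose $r_1\in[2N]$ and $r_2,\dots,r_k\in\{0,\dots,\lfloor N/k\rfloor\}$ uniformly and independently, and put $r=r_1+\dots+r_k$. Given two independent copies $(r_i^0)$ and $(r_i^1)$, put $r^\omega=r_1^{\omega_1}+\dots+r_k^{\omega_k}$. We write $\A_N$ for the expectation over these variables. The sum $r$ lies in $[3N]$ and takes each value with probability at most $1/(2N)$, with equality on $(N,2N]$. So for $c\ge0$,
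\begin{equation}\label{E:smooth}
\sum_{N<n\le2N}c(n)\le2N\,\A_Nc(r)\le\sum_{n\le3N}c(n).
\end{equation}

\begin{lemma}\label{L:CS}
In any system, let $f_1,\dots,f_k$ be $1$-bounded, let $v_1,v_2,\dots$ be bounded functions, and let $a_1,\dots,a_k\in\Z$. Then
$$
\Bigl|\A_N\int v_r\prod_{i=1}^kT^{a_ir}f_i\,d\mu\Bigr|^{2^k}\le\A_N\int\prod_{\omega\in\{0,1\}^k}\CC^{|\omega|}\,T^{-\sum_ja_jr_j^{\omega_j}}v_{r^\omega}\,d\mu.
$$
\end{lemma}

\begin{proof}
Compose the integrand on the left with $T^{-\sum_ja_jr_j}$. The exponent attached to $f_i$ becomes $\sum_j(a_i-a_j)r_j$, which does not involve $r_i$. Apply \eqref{E:box} at each point of $X$ and integrate, using Jensen's inequality.
\end{proof}

\section{Overview of the proof and reduction to ergodic statements}

We first state Tao's identities and three results on arbitrary systems, and derive the main theorems from them. The three results are proved in Sections~\ref{S:sieve}--\ref{S:disjoint}, independently of one another.

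\subsection{Notation for averages}
For a bounded non-negative sequence $c$, let
$$
\Er c(r)=\limsup_{N\to\infty}\E_{r\in[N]}c(r),\qquad \Ep c(p)=\limsup_{x\to\infty}\frac{\sum_{p\le x}c(p)/p}{\sum_{p\le x}1/p}.
$$
Both are subadditive and ignore finitely many terms. We recall Mertens' estimate $\sum_{p\le x}1/p\sim\log\log x$.

\subsection{The joint Furstenberg system}\label{SS:joint}
Fix $y\in Y$. Let
$$
X=\{-1,0,1\}^\Z\times Y\times\prod_p\Z/p\Z,
$$
and let $T$ act by the shift, by $R$, and by adding $1$ to every residue. Let $\mu$ be any weak-star limit point of the measures $\frac1{\log N}\sum_{n\le N}\frac1n\delta_{T^n(\bu,y,0)}$. It is a $T$-invariant probability measure, and its marginal on $Y$ belongs to $V(y)$.

We write $F_j=T^jF_0$ for the coordinates in $\{-1,0,1\}^\Z$, $\CF$ for the factor they generate, and $\CY$ for the factor given by $Y$. The coordinate in $\Z/p\Z$ is $\rho_p$. By the Chinese remainder theorem, the $\rho_p$ are independent and uniformly distributed. Passing to a subsequence shows that every Furstenberg system of $\bu$ occurs as the factor $\CF$ for some such $\mu$.

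\subsection{Tao's identities}
A complete proof of the following statement is given in Appendix~\ref{A:Tao}.

\begin{proposition}\label{P:Tao}
In the joint system, for all $k\in\N$ and $a_1,\dots,a_k\in\Z$, not necessarily distinct,
$$
\Ep\Bigl|\int\prod_{i=1}^kF_{pa_i}\,d\mu-(-1)^k\int\prod_{i=1}^kF_{a_i}\,d\mu\Bigr|=0.
$$
\end{proposition}

\subsection{Three results on arbitrary systems}

\begin{definition}
A \emph{$k$-correlation} is a finite convex combination of sequences of the form $r\mapsto\int\prod_{i=1}^kT^{a_ir}f_i\,d\mu$. The system, the integers $a_i$, and the $1$-bounded functions $f_i$ are arbitrary.
\end{definition}

The first result passes from primes to integers.

\begin{proposition}\label{P:sieve}
For every $k\in\N$ and $\eps>0$ there is $C=C(k,\eps)>0$ such that every non-negative $k$-correlation $c$ satisfies
$$
\Ep c(p)\le\eps+C\,\Er c(r).
$$
\end{proposition}

The second is the counterpart of Theorem~\ref{T:atoms} for integer steps.

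\begin{proposition}\label{P:spectrum}
For every $k\in\N$ and $\eps>0$ there is $q\in\N$ with the following property. In any system, let $G_r=\prod_{i=1}^kT^{a_ir}f_i$, with $a_i\in\Z$ and $1$-bounded $f_i$. If $\theta\in\T$ and $q\theta\ne0$, then for some $L\in\N$,
$$
\Er\bigl\|\E_{l\in[L]}\e(-l\theta)\,T^{lr}G_r\bigr\|_2^2\le\eps.
$$
\end{proposition}

The third plays the role of a disjointness theorem.

\begin{definition}
A real $1$-bounded function $f$ has \emph{uniformly rational atoms} if, for all $s\ge0$ and $\eps>0$, there is $q\in\N$ such that $\|\Pi_\theta\Delta_hf\|_2\le\eps$ whenever $h\in\Z^s$ and $q\theta\ne0$.
\end{definition}

\begin{proposition}\label{P:disjoint}
Let $\CF$ and $\CY$ be factors of a system, and let $W$ be a component of $\CY$. Let $g$ be a real, $1$-bounded, aperiodic, $\CY$-measurable function vanishing outside $W$. If $f=\E(g\mid\CF)$ has uniformly rational atoms, then for all $k\in\N$ and all real $1$-bounded $f_1,\dots,f_k$,
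$$
\Er\Bigl|\int f\prod_{i=1}^kT^{ir}f_i\,d\mu\Bigr|=0.
$$
\end{proposition}

For the rest of this section we work in the joint system.

\subsection{Proof of Theorem~\ref{T:atoms} assuming the preceding material}
Let $C=C(2k,\eps^2/2)$ be given by Proposition~\ref{P:sieve}. Let $q$ be given by Proposition~\ref{P:spectrum} for $k$ and $\eps^2/(2C)$. Fix $a_1,\dots,a_k$ and $\theta$ with $q\theta\ne0$, and put $G_r=\prod_iF_{ra_i}$. For a suitable $L$, the sequence
$$
c(r)=\bigl\|\E_{l\in[L]}\e(-l\theta)T^{lr}G_r\bigr\|_2^2=\E_{l,l'\in[L]}\,\e((l'-l)\theta)\int\prod_{i=1}^kF_{r(a_i+l)}F_{r(a_i+l')}\,d\mu
$$
satisfies $\Er c(r)\le\eps^2/(2C)$. However large $L$ is, $c$ is a non-negative $2k$-correlation. Each integral has an even number of factors, so Proposition~\ref{P:Tao} gives $\Ep|c(p)-c(1)|=0$. Finally, $\Pi_\theta$ maps $\E_{l\in[L]}\e(-l\theta)T^lG_1$ to $\Pi_\theta G_1$. Therefore
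$$
\|\Pi_\theta G_1\|_2^2\le c(1)=\Ep c(p)\le\eps^2/2+C\,\Er c(r)\le\eps^2,
$$
as required. \qed

\begin{lemma}\label{L:rational}
Every real $1$-bounded $\CF$-measurable function $f$ has uniformly rational atoms.
\end{lemma}

\begin{proof}
Let $f'=\E(f\mid F_{-m},\dots,F_m)$. For all $h\in\Z^s$ we have $\|\Delta_hf-\Delta_hf'\|_2\le2^s\|f-f'\|_2$, which is at most $\eps/2$ if $m$ is large. The function $f'$ is a polynomial in $F_{-m},\dots,F_m$. So $\Delta_hf'$ is a linear combination of monomials in the $F_j$, whose number, degrees and coefficients are bounded independently of $h$. Apply Theorem~\ref{T:atoms}, with a small enough error, to each possible positive degree, and multiply the resulting values of $q$. Constants contribute nothing, since $\theta\neq0$.
\end{proof}

\subsection{Prediction along progressions}
For an integer $b\ge0$, let $\psi_b=\E(F_0^b\mid\CF_{>0})$.

\begin{lemma}\label{L:predict}
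For every $\eps>0$ there are $m\in\N$ and a polynomial $P\colon\{-1,0,1\}^m\to[-1,1]$ such that
$$
\Ep\|\psi_b-P(F_p,F_{2p},\dots,F_{mp})\|_2\le\eps.
$$
Consequently, $\psi_b$ is $\CF_{>n}$-measurable for every $n$.
\end{lemma}

\begin{proof}
By the martingale theorem there are $m$ and $P_0\colon\{-1,0,1\}^m\to[-1,1]$ such that $\|\psi_b-P_0(F_1,\dots,F_m)\|_2\le\eps$. Put $P(x)=(-1)^bP_0(-x)$ and
$$
d_p=\|F_0^b-P(F_p,\dots,F_{mp})\|_2^2-\|F_0^b-P_0(F_1,\dots,F_m)\|_2^2.
$$
Changing the sign of all variables turns the polynomial $(x_0^b-P(x))^2$ into $(x_0^b-P_0(x))^2$. So Proposition~\ref{P:Tao}, applied to each monomial, gives $\Ep|d_p|=0$. Since $F_0^b-\psi_b$ is orthogonal to $L^2(\CF_{>0})$, Pythagoras' theorem gives
$$
d_p=\|\psi_b-P(F_p,\dots,F_{mp})\|_2^2-\|\psi_b-P_0(F_1,\dots,F_m)\|_2^2.
$$
The first assertion follows by the Cauchy--Schwarz inequality. For $p>n$ the function $P(F_p,\dots,F_{mp})$ lies in $L^2(\CF_{>n})$. Thus $\psi_b$ is within $\eps$ of this space for every $\eps>0$.
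\end{proof}

\subsection{Proof of Theorem~\ref{T:point} assuming the preceding material}
By hypothesis, $\CY$ has zero entropy and, up to a null set, $X$ is the union of at most countably many components of $\CY$. We claim that
\begin{equation}\label{E:claim}
\int g\prod_{j=0}^JF_j^{b_j}\,d\mu=0
\end{equation}
for every bounded aperiodic $\CY$-measurable $g$ and all integers $J,b_0,\dots,b_J\ge0$.

Aperiodicity is preserved by taking real and imaginary parts and by restricting to a component. So we may assume that $g$ is real, $1$-bounded, and supported on one component. Let $f=\E(g\mid\CF)$. By Lemma~\ref{L:rational}, Proposition~\ref{P:disjoint} applies. The square of the integral in that proposition is a non-negative $(k+1)$-correlation, arising from the product system $X\times X$. Hence Proposition~\ref{P:sieve} yields
\begin{equation}\label{E:primes}
\Ep\Bigl|\int f\prod_{i=1}^kT^{ip}f_i\,d\mu\Bigr|=0
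\end{equation}
for all $k\in\N$ and all real $1$-bounded $f_1,\dots,f_k$.

By Lemma~\ref{L:zero}, $\E(F_j^b\mid\CF_{>j}\vee\CY)=T^j\psi_b$. We use this to replace $F_j^{b_j}$ by $T^j\psi_{b_j}$ in \eqref{E:claim}, for $j=0,1,\dots,J$ in turn. This is allowed because, at step $j$, all the other factors are $(\CF_{>j}\vee\CY)$-measurable; for the factors already replaced, this is the last assertion of Lemma~\ref{L:predict}. After conditioning on $\CF$, the integral in \eqref{E:claim} becomes
$$
\int f\prod_{j=0}^JT^j\psi_{b_j}\,d\mu.
$$
Let $P_j$ be the polynomial that Lemma~\ref{L:predict} provides for $b_j$ and $\eps$. Adding dummy variables, we may use the same $m$ for all $j$. The modulus of the last integral is at most
$$
(J+1)\eps+\Ep\Bigl|\int f\prod_{j=0}^JP_j(F_{j+p},\dots,F_{j+mp})\,d\mu\Bigr|.
$$
The product of the $P_j$ is a linear combination of functions $\prod_{i=1}^mT^{ip}f_i$, where the $f_i$ are monomials in $F_0,\dots,F_J$. Neither the coefficients nor the $f_i$ depend on $p$. So the second term vanishes by \eqref{E:primes}, and letting $\eps\to0$ proves \eqref{E:claim}.

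Now let $g\in C(Y)$. It suffices to prove, for every $\mu$ as in Section~\ref{SS:joint}, that $\int gF_0\,d\mu=0$ in part (i) and that $\int g\prod_jF_{h_j}\,d\mu=0$ in part (ii).

In part (ii), $g$ is aperiodic. Compose the integrand with a power of $T$ that makes all indices non-negative, and apply \eqref{E:claim} to the corresponding translate of $g$.

In part (i), let $g'$ be the limit of the martingale $\E(g\mid\CI_{q!})$. Then $g-g'$ is bounded, aperiodic and $\CY$-measurable, so it is orthogonal to $F_0$ by \eqref{E:claim}. By partial summation, Theorem~\ref{T:MRT} also holds with logarithmic averages over $n$. Hence $\int|\E_{h\in[H]}\e(-h\theta)F_h|\,d\mu\to0$ as $H\to\infty$, that is, $\Pi_\theta F_0=0$, for every rational $\theta$. Thus $F_0$ is aperiodic, and so it is orthogonal to $g'$ as well. \qed

\section{From prime steps to integer steps}\label{S:sieve}

In this section we prove Proposition~\ref{P:sieve}. We majorize the primes by a weight that is the sum of a bounded function and a function almost orthogonal to all $k$-correlations.

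\subsection{Selberg's weight}
The letters $d,d_1,d_2,d_\omega$ denote squarefree positive integers, $\varphi$ is Euler's function, and $\tau_3(d)\le d^2$ counts the ordered factorizations of $d$ into three factors. Put
$$
\xi_p(r)=\begin{cases}-1&\text{if }p\mid r,\\ 1/(p-1)&\text{otherwise,}\end{cases}\qquad\qquad\xi_d=\prod_{p\mid d}\xi_p.
$$
The function $\xi_p$ is $1$-bounded. Over a period, $\xi_p$ has mean $0$ and $|\xi_p|$ has mean $2/p$. For $z\ge2$ let
$$
S=\sum_{d\le z}\frac1{\varphi(d)}\ge\sum_{n\le z}\frac1n\ge\log z,\qquad w=\frac1S\Bigl(\sum_{d\le z}\xi_d\Bigr)^2.
$$
Then $w\ge0$, and $w(p)=S\ge\log z$ for every prime $p>z$. We claim that
\begin{equation}\label{E:expand}
w=\sum_{d\le z^2}w_d\,\xi_d\qquad\text{with }|w_d|\le\tau_3(d).
\end{equation}
Indeed, $\xi_p^2=\frac1{p-1}-\frac{p-2}{p-1}\xi_p$. So if $n=\gcd(d_1,d_2)$, then
$$
\xi_{d_1}\xi_{d_2}=\sum_{n'n''=n}\frac{\beta(n'')}{\varphi(n')}\,\xi_{(d_1/n)(d_2/n)n''},\qquad|\beta(n'')|\le1.
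$$
A term involving $\xi_d$ is determined by the factorization $d=(d_1/n)(d_2/n)n''$ and by the squarefree number $n'\le z$. The sum of $1/\varphi(n')$ is at most $S$, which proves \eqref{E:expand}.

\subsection{Proof of Proposition~\ref{P:sieve}}
Take $z=N^\eta$ with $\eta=2^{-k-4}$. Given $D\in\N$, write $w=w'+w''$, where $w'$ collects the terms of \eqref{E:expand} with $d\le D$. Then $|w'|\le D^3$. Lemma~\ref{L:CS}, applied with the constant functions $v_r=w''(r)$, gives
\begin{equation}\label{E:tail}
|\A_Nw''(r)c(r)|^{2^k}\le\A_N\prod_\omega w''(r^\omega)\le\sum_{(d_\omega)\colon D<d_\omega\le z^2}\ \prod_\omega\tau_3(d_\omega)\cdot\Bigl|\A_N\prod_\omega\xi_{d_\omega}(r^\omega)\Bigr|,
\end{equation}
where $\omega$ runs over $\{0,1\}^k$.

The last product is periodic in each of the $2k$ variables $r_i^0,r_i^1$, with period $\operatorname{lcm}(d_\omega)\le z^{2\cdot2^k}$. Replacing its average by its mean $M((d_\omega))$ over a full period costs $O_k(z^{2\cdot2^k}/N)$. Since $\sum_{d\le z^2}\tau_3(d)\le z^6$, the total cost in \eqref{E:tail} is $O_k(z^{8\cdot2^k}/N)=O_k(N^{-1/2})$.

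By the Chinese remainder theorem, $M((d_\omega))$ is the product over $p$ of the means of $\prod_{\omega\in\Omega_p}\xi_p(r^\omega)$, where $\Omega_p=\{\omega\colon p\mid d_\omega\}$ and the variables are uniform modulo $p$. This local mean is $1$ if $\Omega_p$ is empty and $0$ if $|\Omega_p|=1$. Otherwise its modulus is at most $(2/p)^2$. Indeed, of two distinct forms $r^\omega$, each contains a variable missing from the other, so they are independent and uniform modulo $p$. Summing over all tuples of squarefree integers, we get
$$
\sum_{(d_\omega)}\prod_\omega\tau_3(d_\omega)\cdot|M((d_\omega))|\le\prod_p\bigl(1+O_k(p^{-2})\bigr)<\infty.
$$
This series depends only on $k$. Given $\delta>0$, we can therefore choose $D=D(k,\delta)$ so that its terms with all $d_\omega>D$ sum to at most $\delta^{2^k}$. Then $|\A_Nw''(r)c(r)|\le\delta+o(1)$ as $N\to\infty$.

Since $c$ and $w$ are non-negative, \eqref{E:smooth} now gives
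$$
\eta\log N\sum_{N<p\le2N}\frac{c(p)}p\le2\,\A_Nw(r)c(r)\le3D^3\,\Er c(r)+2\delta+o(1).
$$
Divide by $\eta\log N$ and sum over $N=2^j\le x$. By Mertens' estimate,
$$
\Ep c(p)\le\frac{3D^3\,\Er c(r)+2\delta}{\eta\log2}.
$$
Taking $\delta=\frac12\eps\eta\log2$ finishes the proof. \qed

\section{The spectrum of progressions with integer steps}\label{S:spectrum}

In this section we prove Proposition~\ref{P:spectrum}. With $G_r$ as in that statement, put
$$
\chi_r=\E_{l\in[L]}\e(-l\theta)T^{lr}G_r,\qquad c(r)=\|\chi_r\|_2^2,\qquad\gamma=2^{-k}.
$$

\subsection{Multiples of a single step}

\begin{lemma}\label{L:multiples}
For all $k,M\in\N$ there is $q=q(k,M)$ such that the following holds. If $q\theta\ne0$ and $L$ is large enough in terms of $k$, $M$ and $\theta$, then
$$
\sum_{K<t\le2K}c(tr)\le4K^{1-\gamma}\qquad\text{for all }K\in[M]\text{ and }r\in\N.
$$
\end{lemma}

\begin{proof}
We have $c(r)=\int v_rG_r\,d\mu$, where $v_r=\E_{l\in[L]}\e(-l\theta)T^{-lr}\overline{\chi_r}$ is $1$-bounded. Telescoping gives $\|T^r\chi_r-\e(\theta)\chi_r\|_\infty\le2/L$, and hence
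\begin{equation}\label{E:almost}
\|T^rv_r-\e(-\theta)v_r\|_\infty\le2/L.
\end{equation}
Fix $r$ and apply Lemma~\ref{L:CS} to the transformation $T^r$, writing $t$ for the averaging variable. We obtain
$$
(\A_Kc(tr))^{2^k}\le\A_K\Bigl|\int\Phi\,d\mu\Bigr|,\qquad\Phi=\prod_{\omega\in\{0,1\}^k}\CC^{|\omega|}T^{n_\omega}v_{t^\omega r},
$$
with integers $n_\omega$ whose values will not matter. Define the integers
$$
Q=\prod_\omega t^\omega,\qquad D=Q\sum_\omega\frac{(-1)^{|\omega|}}{t^\omega}.
$$
Applying \eqref{E:almost} $Q/t^\omega$ times to the factor indexed by $\omega$ gives $\|T^{Qr}\Phi-\e(-D\theta)\Phi\|_\infty\le2^{k+1}Q/L$. Integrating, we find
\begin{equation}\label{E:Phi}
|1-\e(-D\theta)|\cdot\Bigl|\int\Phi\,d\mu\Bigr|\le2^{k+1}Q/L.
\end{equation}

Call a choice of the variables \emph{non-degenerate} if $t_i^0\ne t_i^1$ for all $i$. For such a choice,
$$
\frac DQ=\int_{t_1^0}^{t_1^1}\cdots\int_{t_k^0}^{t_k^1}\frac{k!}{(x_1+\dots+x_k)^{k+1}}\,dx_k\cdots dx_1\ne0,
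$$
because the integrand is positive. As $K$ ranges over $[M]$, there are only finitely many non-degenerate choices. Let $q$ be the product of the corresponding numbers $|D|$; it depends only on $k$ and $M$.

If $q\theta\ne0$, then $D\theta\ne0$ for each of these choices. So \eqref{E:Phi} gives $|\int\Phi\,d\mu|\le1/M$ once $L$ is large in terms of $k$, $M$ and $\theta$. The degenerate choices have probability at most $k^2/K$. Thus $\A_Kc(tr)\le((k^2+1)/K)^\gamma\le2K^{-\gamma}$, and \eqref{E:smooth} concludes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{P:spectrum}}
Choose $j_0$ and then $j_1$, depending only on $k$ and $\eps$, such that
$$
4\sum_{j\ge j_0}2^{-\gamma j}\le\frac\eps2,\qquad\prod_{2^{j_0}<p\le2^{j_1}}\Bigl(1-\frac1p\Bigr)\le\frac\eps2.
$$
Take $q$ and $L$ from Lemma~\ref{L:multiples} with $M=2^{j_1}$. Let $K=2^j$, where $j_0\le j<j_1$. The sum of $c(n)$ over those $n\le N$ that have a divisor in $(K,2K]$ is at most
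$$
\sum_{r\le N/K}\ \sum_{K<t\le2K}c(tr)\le4NK^{-\gamma}.
$$
Summed over $j$, these bounds total at most $\eps N/2$. The remaining integers have no prime factor in $(2^{j_0},2^{j_1}]$, so their upper density is at most $\eps/2$. Since $c\le1$, we get $\Er c(r)\le\eps$. \qed

\section{A disjointness result}\label{S:disjoint}

In this section we prove Proposition~\ref{P:disjoint}, and $f$, $g$, $W$ are as in its statement.

\subsection{Cubic averages}
For $s\ge1$ and $N\in\N^s$, write $\E_{h\sim N}=\E_{h_1\sim N_1}\cdots\E_{h_s\sim N_s}$ and
$$
U_s(N)=\E_{h\sim N}\int\Delta_hf\,d\mu,\qquad u_s=\inf_{N\in\N^s}U_s(N).
$$
If $h'$ and $N'$ are obtained by deleting the $i$-th coordinate, then for every real bounded $\phi$,
\begin{equation}\label{E:positive}
\E_{h\sim N}\int\Delta_h\phi\,d\mu=\E_{h'\sim N'}\bigl\|\E_{n\in[N_i]}T^n\Delta_{h'}\phi\bigr\|_2^2\ge0.
\end{equation}
Take $\phi=f$ and replace $N_i$ by some $M_i\ge N_i$. Cutting $[M_i]$ into blocks of length $N_i$ shows that the norm on the right increases by at most $N_i/M_i$. Doing this for each $i$ gives $U_s(M)\le U_s(N)+3\sum_iN_i/M_i$. Hence
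\begin{equation}\label{E:limit}
U_s(N)\to u_s\qquad\text{as }\min_iN_i\to\infty.
\end{equation}
The number $u_s^{1/2^s}$ is the $s$-th seminorm of $f$ in the sense of \cite{HK}, but we need no further facts about it.

\subsection{Degree lowering}

\begin{lemma}\label{L:lower}
We have $u_{s+1}=0$ for every $s\ge1$.
\end{lemma}

\begin{proof}
Let $N\in\N^s$ and $B\in\N$. The integrand in $U_{s+1}(N,B)$ is $f$ times an $\CF$-measurable function, so this one factor $f$ may be replaced by $g$. Writing $h=n^1-n^0$ and composing with $T^{\sum_in_i^0}$, we get
$$
U_{s+1}(N,B)=\E_{b\sim B}\,\E_{n^0,n^1}\int T^{\sum_in_i^0}(g\cdot T^bf)\prod_{\omega\in\{0,1\}^s\setminus\{0\}}T^{\sum_in_i^{\omega_i}}\Delta_bf\,d\mu,
$$
where $n^0$ and $n^1$ range over $[N_1]\times\dots\times[N_s]$. Each factor with $\omega\ne0$ omits one of the variables $n_i^0$. Apply \eqref{E:box} in $n^0$, with $b$, $n^1$ and the point of $X$ fixed, and then use Jensen's inequality. This yields
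$$
u_{s+1}^{2^s}\le\E_{b\sim B}\,\E_{h\sim N}\int\Delta_h(g\cdot T^bf)\,d\mu=\E_{h\sim N}\int\bigl(\E_{b\sim B}T^{-b}\Delta_hg\bigr)\,\Delta_hf\,d\mu.
$$

Now we use ergodicity. The function $\Delta_hg$ is $\CY$-measurable and supported on the component $W$. So, as $B\to\infty$, the average in parentheses tends in $L^2$ to $\mu(W)^{-1}(\int\Delta_hg\,d\mu)\one_W$. Therefore
$$
u_{s+1}^{2^s}\le\frac1{\mu(W)}\,\E_{h\sim N}\int\Delta_hg\,d\mu\int\Delta_h(\one_Wf)\,d\mu.
$$
Write $h=(h',h_s)$ and $N=(N',N_s)$, and let $N_s\to\infty$. By \eqref{E:Wiener},
$$
u_{s+1}^{2^s}\le\frac1{\mu(W)}\,\E_{h'\sim N'}\sum_\theta\|\Pi_\theta\Delta_{h'}g\|_2^2\,\|\one_W\Pi_\theta\Delta_{h'}f\|_2^2\le\E_{h'\sim N'}\sup_\theta\|\Pi_\theta\Delta_{h'}f\|_2^2,
$$
where we used $\sum_\theta\|\Pi_\theta\Delta_{h'}g\|_2^2\le\|\Delta_{h'}g\|_2^2\le\mu(W)$.

Let $\eps>0$. Since $f$ has uniformly rational atoms, there is $q$, \emph{independent of $h'$}, such that $\|\Pi_\theta\Delta_{h'}f\|_2^2\le\eps$ unless $q\theta=0$. When $q\theta=0$, the range of $\Pi_\theta$ consists of $T^q$-invariant functions. Hence, for every $N'$,
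\begin{equation}\label{E:lower}
u_{s+1}^{2^s}\le\eps+\E_{h'\sim N'}\|\E(\Delta_{h'}f\mid\CI_q)\|_2^2.
\end{equation}

If $s=1$, the last term is $\|\E(f\mid\CI_q)\|_2^2$. It vanishes, because $f=\E(g\mid\CF)$ inherits aperiodicity from $g$. So $u_2=0$.

Let $s\ge2$, and suppose that $u_s=0$. By \eqref{E:positive}, the sequence $a(b)=\E_{h'\sim N'}\int\Delta_{h'}(\Delta_bf)\,d\mu$ is non-negative. By the mean ergodic theorem, the last term of \eqref{E:lower} is the limit of $\E_{b\sim B}a(qb)$ as $B\to\infty$. Comparing weights gives
$$
\E_{b\sim B}\,a(qb)\le q\,\E_{b\sim qB}\,a(b)=q\,U_s(N',qB).
$$
Let $B$, and then all coordinates of $N'$, tend to infinity. By \eqref{E:limit} we get $u_{s+1}^{2^s}\le\eps+qu_s=\eps$. As $\eps$ is arbitrary, $u_{s+1}=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:disjoint}}
Put $a(r)=\int f\prod_{i=1}^kT^{ir}f_i\,d\mu$. Apply Lemma~\ref{L:CS} with $a_i=i$ and $v_r=\operatorname{sgn}(a(r))f$. For $N\in\N$ it gives
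$$
(\A_N|a(r)|)^{2^k}\le\A_N\Bigl|\int\Delta_hf\,d\mu\Bigr|,\qquad\text{where }h_i=i(r_i^0-r_i^1).
$$
The vector $h$ lies in $[-2N,2N]^k$ and takes each value with probability $O_k(N^{-k})$. Each such value has weight at least $(8N)^{-k}$ in $\E_{h\sim(4N,\dots,4N)}$. Moreover, $|\int\Delta_hf\,d\mu|\le\|\E_{n\in[4N]}T^n\Delta_hf\|_2$. By the Cauchy--Schwarz inequality and \eqref{E:positive},
$$
(\A_N|a(r)|)^{2^{k+1}}=O_k\bigl(U_{k+1}(4N,\dots,4N)\bigr).
$$
This tends to $0$ by \eqref{E:limit} and Lemma~\ref{L:lower}. So \eqref{E:smooth} gives $\sum_{N<r\le2N}|a(r)|=o(N)$, and summing over dyadic ranges yields $\Er|a(r)|=0$. \qed

\appendix

\section{Proof of Tao's identities}\label{A:Tao}

We prove Proposition~\ref{P:Tao}. By invariance we may add the same integer to all the $a_i$, so we assume that $0\le a_i<m$ for some $m\in\N$. Put $G_r=\prod_iF_{ra_i}$. With the limit taken along the sequence of $N$ that defines $\mu$,
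\begin{equation}\label{E:dilate}
p\int_{\{\rho_p=0\}}G_p\,d\mu=\lim\frac1{\log N}\sum_{n\le N/p}\frac1n\prod_{i=1}^k\bu(pn+pa_i)=(-1)^k\int G_1\,d\mu+O(k/p).
\end{equation}
Here we used that $\bu(pn)=-\bu(n)$ unless $p\mid n$, and that $\sum_{N/p<n\le N}1/n=o(\log N)$. It remains to remove the condition $\rho_p=0$.

Let $B_p=(F_0,\dots,F_{mp-1})$ and $I_p=I(B_p;\rho_p)$. Let $j\in\{0,\dots,p-1\}$ be congruent to $-\rho_p$. Then $\prod_iF_{j+pa_i}$ is a $1$-bounded function of the pair $(B_p,\rho_p)$, with mean
$$
\sum_{j=0}^{p-1}\int T^j\bigl(\one_{\{\rho_p=0\}}G_p\bigr)\,d\mu=p\int_{\{\rho_p=0\}}G_p\,d\mu.
$$
If $\rho_p$ is replaced by a copy independent of $B_p$, the mean becomes $\int G_p\,d\mu$. So Pinsker's inequality and \eqref{E:dilate} give
\begin{equation}\label{E:Pinsker}
\Bigl|\int G_p\,d\mu-(-1)^k\int G_1\,d\mu\Bigr|\le\sqrt{2I_p}+O(k/p).
\end{equation}

Let $\CR_p$ be the factor generated by the residues modulo the primes less than $p$. Put $h_p=H(B_p\mid\CR_p)/(mp)\in[0,\log3]$, and let $p'$ be the prime following $p$. For any factor $\CR$, the quantity $\frac1nH(F_0,\dots,F_{n-1}\mid\CR)$ is non-increasing in $n$, since it is the average over $0\le i<n$ of the non-increasing sequence $H(F_0\mid F_1,\dots,F_i,\CR)$. In particular, $H(B_p\mid\CR_{p'})\ge mp\,h_{p'}$. As $\rho_p$ is independent of $\CR_p$,
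$$
I_p\le I(B_p;\rho_p\mid\CR_p)=H(B_p\mid\CR_p)-H(B_p\mid\CR_{p'})\le mp\,(h_p-h_{p'}).
$$
Telescoping gives $\sum_pI_p/p\le m\log3$. Since $\sum_p1/p$ diverges, $\Ep I_p=0$, and so $\Ep\sqrt{I_p}=0$ by the Cauchy--Schwarz inequality. The proposition now follows from \eqref{E:Pinsker}. \qed

\end{document}
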